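\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Vertex decomposable skeleta]{Vertex decomposable skeleta\\ and the lengths of chordless cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodroofe proved that a graph whose chordless cycles all have length $3$ or $5$ has a vertex decomposable independence complex. We show that the $d$-skeleton is vertex decomposable as soon as this holds for the chordless cycles of length at most $3d+1$. For the $e$-skeleton of the pure $d$-skeleton, lengths up to $2d+e+1$ suffice. Both bounds are sharp, and they determine the obstructions to shellability and to Serre's conditions for skeleta of flag complexes. We also show that the exceptional length $5$ cannot be joined by any other, even for sequentially Cohen-Macaulay graphs: for each $\ell\neq3,5$ there is a sequentially Cohen-Macaulay, non-shellable graph whose chordless cycles all have length $3$ or $\ell$.
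\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph. Its independent sets form a simplicial complex $I(G)$, the \emph{independence complex}, whose Stanley-Reisner ring $k[I(G)]$ is the quotient of a polynomial ring by the edge ideal of $G$. We call $G$ shellable, vertex decomposable, and so on, when $I(G)$ is. A chordless cycle of $G$ will be called \emph{bad} if its length is neither $3$ nor $5$. Our starting point is:

\begin{thm}[Woodroofe {\cite[Theorem 1]{W09}}]\label{thm:W}
A graph without bad cycles is vertex decomposable.
\end{thm}

Bad cycles are not sequentially Cohen-Macaulay \cite{FVT}, so Theorem \ref{thm:W} identifies the obstructions to shellability in flag complexes. It has since been applied to partitionability \cite{HK} and to edge-weighted graphs \cite{DMV}, and its chordal case has been extended to clutters \cite{W11}. The closest result to ours is due to Haghighi, Terai, Yassemi and Zaare-Nahandi \cite{HTYZ}: a graph with no even chordless cycle is sequentially $(S_2)$. In all of these statements about graphs, cycles of arbitrarily large length are forbidden. Vertex decomposable skeleta of $I(G)$ have been obtained from a bound on the maximum degree by Dochtermann and Engstr\"om \cite{DE}, and have been studied recently by Namiq \cite{N}.

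In this paper we determine how much of $I(G)$ is controlled by the short chordless cycles of $G$. Section \ref{sec:vd} collects what we need about shedding vertices. In Section \ref{sec:cyc} we locate homology in the pure skeleta of cyclic graphs, which limits what can be true. In Section \ref{sec:main} we show that there are no other limits:

\begin{thm}[Main Theorem]\label{thm:main}
Let $G$ be a graph, and let $0\le e\le d$.
\begin{enumerate}
\item If $G$ has no bad cycle of length at most $3d+1$, then the $d$-skeleton of $I(G)$ is vertex decomposable.
\item If $G$ has no bad cycle of length at most $2d+e+1$, then the $e$-skeleton of the pure $d$-skeleton of $I(G)$ is vertex decomposable.
\end{enumerate}
The bound in (1) is best possible for all $d\geq1$, and that in (2) for all $d\ge e\geq1$.
\end{thm}

Theorem \ref{thm:W} is the case $d\geq\dim I(G)$ of part (1). In Section \ref{sec:app} we turn Theorem \ref{thm:main} into a classification of obstructions for all $d$ and $e$, and into a bound on depth which holds for every graph.

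One would like to pass from a skeleton to the whole complex while forbidding only short bad cycles. Long cycles show that some further hypothesis is needed, and the weakest conceivable one is that $G$ be sequentially Cohen-Macaulay. For bipartite graphs this hypothesis does give vertex decomposability \cite{VT09}. In Section \ref{sec:con} we show that in general it fails as soon as a single bad length is permitted:

\begin{thm}\label{thm:converse}
For every $\ell\geq4$ with $\ell\neq5$, there is a graph which is sequentially Cohen-Macaulay over $\mathbb Z$ and over every field, which is not shellable, and whose chordless cycles all have length $3$ or $\ell$.
\end{thm}

Sequentially Cohen-Macaulay graphs that are not shellable are well known (see \cite{VT26}); the new point is the control of their cycles. We close in Section \ref{sec:comment} with a question that we leave open.

\begin{note}
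We use Theorem \ref{thm:W} to handle graphs with no bad cycle at all, and do not give a new proof of it.
\end{note}

\subsection{Skeleta and Cohen-Macaulay complexes}

We write $\Delta^{(d)}$ for the $d$-skeleton of a complex $\Delta$, and $\Delta^{[d]}$ for the \emph{pure $d$-skeleton}, which is generated by the faces of dimension $d$. If there are no such faces then $\Delta^{[d]}$ is the void complex, which by convention has all the properties defined below.

Fix $k$, a field or $\mathbb Z$. A pure complex $\Delta$ satisfies \emph{Serre's condition $(S_r)$} if
\[
\tilde H_j(\link_\Delta F;k)=0\quad\text{for all faces $F$ and all }j<\min\{r-1,\dim\link_\Delta F\}.
\]
It is \emph{Cohen-Macaulay} if this holds for all $r$. A complex is \emph{sequentially} $(S_r)$, or \emph{sequentially Cohen-Macaulay}, if all of its pure skeleta have the corresponding property. These definitions agree with the ring-theoretic ones; see \cite{HTYZ}.

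A \emph{shelling} is an ordering of the facets such that, whenever $\Psi$ precedes $\Phi$, there is a $v\in\Phi\setminus\Psi$ with $\Phi\setminus v$ contained in a facet preceding $\Phi$. A shellable complex has a shelling in which larger facets precede smaller ones \cite[Lemma 2.6]{BW96}.

\subsection{Chordless cycles and neighborhoods}

A chordless cycle is an induced cycle, and $C_n$ is the cyclic graph of length $n$. We write $N(v)$ for the set of neighbors of $v$, and put $N[v]=N(v)\cup\{v\}$ and $N[S]=\bigcup_{v\in S}N[v]$. Cycles and paths are identified with their vertex sets.

\section{Vertex decomposability of skeleta}\label{sec:vd}

A vertex $v$ of $\Delta$ is a \emph{shedding vertex} if no face of $\link_\Delta v$ is a facet of $\Delta\setminus v$. A complex is \emph{vertex decomposable} if it is a simplex, or if it has a shedding vertex whose link and deletion are both vertex decomposable \cite{PB,BW97}. Vertex decomposable complexes are shellable, and shellable complexes are sequentially Cohen-Macaulay. Skeleta of simplices, and in particular $0$-dimensional complexes, are vertex decomposable \cite{PB}.

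Directly from the definitions, we have
\begin{equation}\label{eq:links}
\begin{aligned}
\link_{I(G)^{(d)}}v&=I(G\setminus N[v])^{(d-1)},& I(G)^{(d)}\setminus v&=I(G\setminus v)^{(d)},\\
\link_{I(G)^{[d]}}v&=I(G\setminus N[v])^{[d-1]}.
\end{aligned}
\end{equation}
On the other hand, $I(G)^{[d]}\setminus v$ may be larger than $I(G\setminus v)^{[d]}$. The following lemma lets us ignore a discrepancy in the top dimension.

\begin{lem}\label{lem:pad}
Let $\Gamma$ be a pure $e$-dimensional vertex decomposable complex. If $\Delta$ is obtained from $\Gamma$ by adding $e$-faces whose boundaries lie in $\Gamma$, then $\Delta$ is vertex decomposable.
\end{lem}

\begin{proof}
We induct on the number of vertices. The case $e=0$ is clear. If $e\geq1$, then the two complexes have the same vertices, so $\Delta=\Gamma$ if $\Gamma$ is a simplex. Otherwise let $v$ be the first vertex in a vertex decomposition of $\Gamma$. Since $v$ is a shedding vertex, $\Gamma\setminus v$ is pure of dimension $e$. The inductive hypothesis applies to $\Gamma\setminus v\subseteq\Delta\setminus v$ and to $\link_\Gamma v\subseteq\link_\Delta v$. Finally, $\Delta\setminus v$ is pure of dimension $e$, so $v$ is a shedding vertex of $\Delta$.
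\end{proof}

\section{Cyclic graphs}\label{sec:cyc}

The top-dimensional pure skeleton of $I(C_n)$ was analyzed in \cite[Section 3]{W09}. We need the lower ones as well. The cocycle below is the alternating count familiar from Ky Fan's lemma \cite{Fan}.

\begin{prop}\label{prop:cycle}
If $n=2d+t+2$ with $0\le t\le d-1$, then $\tilde H_t(I(C_n)^{[d]};k)\neq0$.
\end{prop}

\begin{proof}
Label the vertices $0,\dots,n-1$ in cyclic order, and let $\Delta=I(C_n)^{[d]}$. A nonempty independent set $S$ cuts $C_n$ into $|S|$ arcs. An arc with $g$ edges can be cut into $\lfloor g/2\rfloor$ arcs of length at least $2$, and no more. So if $o(S)$ is the number of arcs of odd length, then the largest independent set containing $S$ has $(n-o(S))/2$ vertices. Hence $S\in\Delta$ if and only if $|S|\le d+1$ and $o(S)\le t$.

Since $n\geq3t+4$, the edges $\{3j,3j+1\}$ for $0\le j\le t$ form an induced matching. A set $S$ with one vertex from each of these edges has $o(S)\le t+1$ and $o(S)\equiv n\equiv t\pmod 2$, so it lies in $\Delta$. These sets are the facets of the boundary of a cross-polytope. Let $z$ be its fundamental $t$-cycle.

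Define a cochain $\varphi$ on the $t$-faces $v_0<\dots<v_t$ of $\Delta$ to be $1$ if $v_j\equiv j\pmod2$ for all $j$, and $0$ otherwise. Each edge of the matching has one even and one odd vertex, so $\varphi(z)=\pm1$.

It remains to see that $\varphi$ is a cocycle. Let $T\in\Delta$ be a $(t+1)$-face, listed in increasing order, and suppose that $\varphi(T\setminus v)=1$ for some $v$. The parities do not alternate along all of $T$, as $o(T)\le t$. So exactly one pair of consecutive elements of $T$ have the same parity. The faces of $T$ on which $\varphi$ is nonzero are then obtained by deleting either element of this pair, and they occur with opposite signs in $\partial T$.
\end{proof}

\begin{example}
For $d=2$ and $t=0,1$ we recover the two disjoint triangles in $I(C_6)$ and the M\"obius strip $I(C_7)$. For $d=3$ and $t=0,1,2$ we find that $C_8$, $C_9$ and $C_{10}$ have $3$-skeleta that are not sequentially Cohen-Macaulay. By Theorem \ref{thm:main}, the $3$-skeleton of $I(C_{11})$ is vertex decomposable.
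\end{example}

\section{Proof of main theorem}\label{sec:main}

We will find a shedding vertex on or next to a shortest bad cycle. Sorting the vertices by their neighbors on a shortest cycle of a given kind is a standard device in structural graph theory; see for example \cite{CCLSV}.

In the next four lemmas, $C$ is a shortest bad cycle of $G$, and $n$ is its length. Put $m(u)=|N[u]\cap C|$, and call $u$ \emph{heavy} if $m(u)\geq4$. No vertex of $C$ is heavy. A \emph{run} of a heavy vertex $u$ is a maximal subpath of $C$ containing no neighbor of $u$.

\begin{lem}\label{lem:run}
Every run of a heavy vertex $u$ has exactly two vertices. In particular, $m(u)\equiv n\pmod2$.
\end{lem}

\begin{proof}
A run has $j$ vertices for some $1\le j\le n-4$. Together with $u$ and the two vertices of $C$ at its ends, it forms a chordless cycle of length $j+3<n$. This cycle is not bad, so $j=2$.
\end{proof}

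\begin{lem}\label{lem:heavy}
Suppose that $n\geq8$, and that $u$ and $w$ are distinct nonadjacent heavy vertices. Then $n=8$, and $u$ and $w$ have a common neighbor on $C$.
\end{lem}

\begin{proof}
As $G$ has no chordless $4$-cycle, the common neighbors of $u$ and $w$ are pairwise adjacent. Those on $C$ thus lie within a single edge. If the conclusion fails, then there are seven consecutive vertices $p_1,\dots,p_7$ of $C$, none of which is a common neighbor. They form a chordless path. Give $p_i$ type $U$ if it is adjacent to $u$, type $W$ if it is adjacent to $w$, and type $O$ otherwise. We use Lemma \ref{lem:run} repeatedly.

\smallskip
\emph{Case 1. Some $p_i$ with $3\le i\le5$ has type $O$.} Reversing the path if necessary, we may assume that $p_i,p_{i+1}$ is a run of $u$. Then $p_{i-1}$ and $p_{i+2}$ have type $U$. It follows that $p_{i-1},p_i$ is a run of $w$, so $p_{i-2}$ and $p_{i+1}$ have type $W$. Now $u,p_{i-1},p_{i-2},w,p_{i+1},p_{i+2}$ is a chordless $6$-cycle.

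\smallskip
\emph{Case 2. None of $p_3,p_4,p_5$ has type $O$.} Their types are not $UUU$, $WWW$, $UWU$ or $WUW$. Up to reversing the path and exchanging $u$ with $w$, they are therefore $UUW$. Then $p_3,p_4$ is a run of $w$, so $p_2$ has type $W$. Also $p_5,p_6$ is a run of $u$, so $p_7$ has type $U$. If $p_6$ has type $W$, then $u,p_3,p_2,w,p_6,p_7$ is a chordless $6$-cycle. If $p_6$ has type $O$, then $u,p_3,p_2,w,p_5,p_6,p_7$ is a chordless $7$-cycle.

\smallskip
In each case we have found a bad cycle shorter than $C$, a contradiction.
\end{proof}

\begin{lem}\label{lem:key}
There is a vertex $v$ of $G$ such that every independent set $S$ of $G\setminus N[v]$ satisfies
\[
\bigl|C\cap(N[S]\cup\{v\})\bigr|\le3|S|+1.
\]
\end{lem}

\begin{proof}
If there is no heavy vertex, then any $v\in C$ will do. Otherwise choose $v$ with $m(v)$ maximum, so that $v\notin C$. If $n\geq9$, then $N[v]$ contains every heavy vertex by Lemma \ref{lem:heavy}, and the bound follows.

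Let $n\le8$. We claim that $m(w)\le4$ for all $w\notin N[v]$. If not, then $m(v)\geq m(w)\geq5$. In particular $n>4$, so $v$ and $w$ have at most two common neighbors on $C$, and $8\geq n\geq m(v)+m(w)-2$. This forces $n=8$ and $m(w)=5$, contradicting Lemma \ref{lem:run}.

The claim gives the bound for $|S|\le1$. For $|S|\geq2$, the bound can fail only if $n=8$, $|S|=2$ and $C\subseteq N[S]$. By the claim, the two vertices of $S$ would then be heavy with no common neighbor on $C$. Lemma \ref{lem:heavy} rules this out.
\end{proof}

\begin{lem}\label{lem:extend}
Let $0\le e\le d$, suppose that $n\geq2d+e+2$, and let $v$ be as in Lemma \ref{lem:key}. Then every independent set $S$ of $G\setminus N[v]$ with $|S|\le e$ lies in an independent set of $G\setminus v$ with $d+1$ vertices.
\end{lem}

\begin{proof}
Put $j=d+1-|S|$. The number of vertices of $C$ outside $N[S]\cup\{v\}$ is at least
\[
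n-1-3|S|\;\geq\;2d+1+e-3|S|\;\geq\;2j-1.
\]
Choose $2j-1$ of them. As $2j-1<n$, they induce a forest, and so include an independent set with $j$ vertices. Add this set to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove each part for all values of the parameters, by induction on the number of vertices. We may assume that $G$ has an edge, since otherwise the complex is void or a skeleton of a simplex. If $G$ has a bad cycle, let $v$ be given by Lemma \ref{lem:key}. If not, let $v$ be a shedding vertex of $I(G)$, which exists by Theorem \ref{thm:W}. In the latter case, no independent set of $G\setminus N[v]$ is a maximal independent set of $G\setminus v$.

\smallskip
(1) We may assume that $d\geq1$. By \eqref{eq:links} and induction, the link and deletion of $v$ in $I(G)^{(d)}$ are vertex decomposable. A face $S$ of the link is an independent set of $G\setminus N[v]$ with $|S|\le d$. By Lemma \ref{lem:extend} with $e=d$, or else by the choice of $v$, we can add a vertex to $S$ to get an independent set of $G\setminus v$. Thus $v$ is a shedding vertex of $I(G)^{(d)}$.

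\smallskip
(2) Let $\Delta$ and $\Gamma$ be the $e$-skeleta of $I(G)^{[d]}$ and $I(G\setminus v)^{[d]}$, respectively. We may assume that $e\geq1$ and that $\Delta$ is not void. Clearly $\Gamma\subseteq\Delta\setminus v$.

We claim that every face $S$ of $\Delta\setminus v$ with $|S|\le e$ lies in $\Gamma$. Let $F\supseteq S$ be an independent set with $d+1$ vertices. If $v\notin F$ there is nothing to prove, so let $v\in F$. Then $S$ and $F\setminus v$ lie in $G\setminus N[v]$. If $G$ has a bad cycle, then the claim is Lemma \ref{lem:extend}. If not, then we can add a vertex of $G\setminus v$ to $F\setminus v$, preserving independence, and the claim again follows.

Thus $\Gamma$ is not void, and $\Delta\setminus v$ is obtained from it by adding $e$-faces whose boundaries lie in $\Gamma$. By induction and Lemma \ref{lem:pad}, the complex $\Delta\setminus v$ is pure of dimension $e$ and vertex decomposable. If $v$ is not a vertex of $\Delta$, we are done. Otherwise $v$ is a shedding vertex, since its link has dimension $e-1$. This link is the $(e-1)$-skeleton of $I(G\setminus N[v])^{[d-1]}$, which is vertex decomposable by induction.

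\smallskip
For sharpness, let $1\le e\le d$ and apply Proposition \ref{prop:cycle} with $t=e-1$. The $e$-skeleton of $I(C_{2d+e+1})^{[d]}$ has homology in degree $e-1$, so is not Cohen-Macaulay. Taking $e=d$ shows that $I(C_{3d+1})^{(d)}$ is not sequentially Cohen-Macaulay.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Obstructions}

Following Wachs \cite{Wachs}, an \emph{obstruction} to a property is a complex that lacks the property, although all of its proper induced subcomplexes have it. For skeleta of flag complexes we can list the obstructions to each of Serre's conditions.

\begin{thm}\label{thm:serre}
Let $1\le e\le d$. The complex $I(H)^{(d)}$ is sequentially $(S_{e+1})$ for every induced subgraph $H$ of $G$ if and only if
\begin{enumerate}
\item $G$ has no even chordless cycle of length at most $2d+2$, when $e=1$;
\item $G$ has no bad cycle of length at most $2d+e+1$, when $e\geq2$.
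\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $G$ contains a forbidden cycle $C_n$. Put $d'=\min\{d,\lfloor n/2\rfloor-1\}$ and $t=n-2d'-2$. If $d'=\lfloor n/2\rfloor-1$, then either $t=0$ and $d'\geq1$, or else $t=1$ and $d',e\geq2$. Otherwise $d'=d$ and $0\le t\le e-1$. In all cases $t<\min\{e,d'\}$, so $I(C_n)^{[d']}$ fails $(S_{e+1})$ by Proposition \ref{prop:cycle}.

Conversely, suppose that $G$ has no forbidden cycle. By \eqref{eq:links}, every link to be considered has the form $I(H)^{[d']}$ with $H$ an induced subgraph and $d'\le d$. We may assume $d'\geq1$, and must show that the reduced homology vanishes below degree $e'=\min\{e,d'\}$. If $e\geq2$, this holds because the $e'$-skeleton is pure and vertex decomposable, by Theorem \ref{thm:main}.

For $e=1$ we use the argument of \cite{HTYZ,KMM}. Let $A\neq B$ be independent sets of $H$ with $d'+1$ vertices. Their symmetric difference induces a bipartite graph on at most $2d+2$ vertices, hence a forest. This forest has fewer than $2|B\setminus A|$ edges, so some $b\in B\setminus A$ has at most one neighbor in $A$. We can therefore exchange a vertex of $A\setminus B$ for $b$, preserving independence. Repeating this shows that $I(H)^{[d']}$ is connected.
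\end{proof}

For complexes of dimension at most $d$, condition $(S_{d+1})$ is the Cohen-Macaulay condition. Combining the case $e=d$ with Theorem \ref{thm:main} gives:

\begin{cor}\label{cor:obs}
Let $d\geq1$. Among $d$-skeleta of flag complexes, the obstructions to vertex decomposability, to shellability, and to the sequentially Cohen-Macaulay property coincide. They are the complexes $I(C_n)^{(d)}$ with $4\le n\le3d+1$ and $n\neq5$.
\end{cor}

\subsection{Domination numbers}

Let $i(G)$ be the least size of a maximal independent set, also called the independent domination number. Let $g(G)$ be the length of a shortest bad cycle, or $\infty$ if there is none. The case $g(G)=\infty$ of the homological statement below is contained in \cite[Section 5.2]{W09}.

\begin{cor}\label{cor:depth}
Let $G$ be any graph, $k$ a field, and $r=\min\{i(G),\lfloor(g(G)+1)/3\rfloor\}$. Then
\[
r\le\depth k[I(G)]\le i(G),
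\]
and $\tilde H_j(I(G);k)=0$ for $j<r-1$. In particular, the depth equals $i(G)$ whenever $g(G)\geq3i(G)-1$.
\end{cor}

\begin{proof}
Since $3(r-1)+1<g(G)$, the $(r-1)$-skeleton is vertex decomposable. It is pure because $r\le i(G)$, and hence is Cohen-Macaulay. This gives the statement on homology. The depth is the largest $s\le\dim I(G)+1$ such that the $(s-1)$-skeleton is Cohen-Macaulay \cite[Section 5.1]{BH}. As Cohen-Macaulay complexes are pure, both inequalities follow.
\end{proof}

\section{Graph constructions}\label{sec:con}

We now prove Theorem \ref{thm:converse}. A \emph{clique with handles} is a graph formed from a clique $K$ and disjoint paths $Q_1,\dots,Q_m$, each with $q\geq2$ vertices, by joining each $c\in K$ to at most one of the two ends of each path. Write $B(c)=N(c)\setminus K$.

A chordless cycle of length at least $4$ in such a graph meets $K$ in exactly two adjacent vertices, and the rest of it is a whole path $Q_i$. So all such cycles have length $q+2$, and there are none unless some path has neighbors in $K$ at both ends. We impose a condition modelled on the elimination axiom for oriented matroids:

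\begin{condition}\label{cond:elim}
If $c,c'\in K$ are adjacent to opposite ends of $Q_i$, then there is a $c''\in K$ with $B(c'')\subseteq(B(c)\cup B(c'))\setminus Q_i$.
\end{condition}

\begin{prop}\label{prop:scm}
A clique with handles that satisfies Condition \ref{cond:elim} is sequentially Cohen-Macaulay over $\mathbb Z$ and over every field.
\end{prop}

\begin{proof}
Call the graph $G$, and induct on $|K|$. If no path has neighbors in $K$ at both ends, then Theorem \ref{thm:W} applies. Otherwise, choose $Q_i$ so that the sets $K_0,K_1\subseteq K$ of vertices adjacent to its two ends are both nonempty. Put
\[
G_0=G\setminus K_1,\qquad G_1=G\setminus K_0,\qquad G_*=G\setminus(K_0\cup K_1).
\]
Deleting all vertices of $K$ adjacent to a given end preserves Condition \ref{cond:elim}, so these three graphs are sequentially Cohen-Macaulay. Fix $d$, and let $\Delta_0,\Delta_1,\Delta_*$ be the pure $d$-skeleta of their independence complexes. An independent set meets $K$ at most once, so $I(G)^{[d]}=\Delta_0\cup\Delta_1$.

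We claim that $\Delta_0\cap\Delta_1=\Delta_*$. One inclusion is clear. For the other, let $S\subseteq F\cap F'$, where $F$ and $F'$ are independent sets with $d+1$ vertices in $G_0$ and $G_1$ respectively. If either of them lies in $G_*$, then $S\in\Delta_*$. So assume that $F$ contains some $c\in K_0$, and $F'$ some $c'\in K_1$. Then $S$ avoids $K$. Put $P_j=F\cap Q_j$ and $P_j'=F'\cap Q_j$, and note that $\sum|P_j|=\sum|P_j'|=d$. Any choice of one of $P_j,P_j'$ for each $j$ gives an independent set of $G_*$ containing $S$.

If $|P_j|\neq|P_j'|$ for some $j$, then always choosing a largest one of the two gives at least $d+1$ vertices, and $S\in\Delta_*$. Otherwise take $c''$ as in Condition \ref{cond:elim}; it lies in $G_*$. For each $j$, the vertex $c''$ has at most one neighbor in $Q_j$, and such a neighbor is adjacent to $c$ or to $c'$. Hence one of $P_j,P_j'$ contains no neighbor of $c''$. Making these choices and adding $c''$, we get an independent set of $G_*$ with $d+1$ vertices that contains $S$. This proves the claim.

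If $\Delta_*$ is void, then so is $\Delta_0$ or $\Delta_1$, and we are done. Otherwise $I(G)^{[d]}$ is a union of two $d$-dimensional Cohen-Macaulay complexes, whose intersection is again $d$-dimensional and Cohen-Macaulay. The Mayer-Vietoris sequence, applied to each link, shows that it is Cohen-Macaulay.
\end{proof}

Before treating shellability, we give small explicit examples for vertex decomposability.

\begin{example}
Let $\ell\geq6$ and $q=\ell-2$. Extend the sides of a regular pentagon to five lines, and let $K$ be the set of their ten crossing points. Take one path $Q_i$ for each line, and let its ends correspond to the two open half-planes of that line. Join $c\in K$ to an end when $c$ lies in the corresponding half-plane. The resulting graph has $5\ell$ vertices, and every end has a neighbor in $K$.

Suppose that $c$ and $c'$ lie on opposite sides of the $i$th line. Let $z$ be the point where the segment $cc'$ meets this line, and let $c''$ be a crossing point on the line nearest to $z$. Each of the ten half-planes that contains $c''$ also contains $z$, and hence contains $c$ or $c'$. So Condition \ref{cond:elim} holds, and the graph is sequentially Cohen-Macaulay.

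However, it has no shedding vertex. To see this, it is enough to find for each $v$ an independent set $S$ outside $N[v]$ with $N(v)\subseteq N[S]$. If $v\in Q_i$, take a chordless $\ell$-cycle containing $Q_i$, and let $S$ consist of the two vertices at distance $2$ from $v$ along this cycle. If $v\in K$, take both ends of the two paths whose lines contain $v$. From each other path, take the vertex next to the end that is adjacent to $v$. Every other crossing point misses one of the two lines through $v$, and so has a neighbor in $S$.
\end{example}

To defeat shellability, we replace the line arrangement by an ample set, also called a lopsided set \cite{Law}. We write the subcubes of $\{0,1\}^m$ as words $c\in\{0,1,*\}^m$, and call $i$ a \emph{free} coordinate of $c$ if $c_i=*$. A set $L\subseteq\{0,1\}^m$ \emph{shatters} a set $Y$ of coordinates if it projects onto $\{0,1\}^Y$. It is \emph{ample} if, whenever it shatters $Y$, it contains a subcube whose set of free coordinates is $Y$. A \emph{corner} of $L$ is a point that lies in only one maximal subcube of $L$.

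We need two known facts. First, the complement of an ample set is ample, as is its intersection with any subcube \cite[Theorem 3.1]{CCMW}. The second was derived by Chalopin, Chepoi, Moran and Warmuth from a partial shelling of the cross-polytope found by Hall:

\begin{thm}[\cite{Hall}, {\cite[Section 4]{CCMW}}]\label{thm:hall}
There is a nonempty ample set with no corner.
\end{thm}

Given $L$ and $q\geq2$, we define a clique with handles $G(L,q)$. Its clique $K$ is the set of all subcubes contained in $L$. The vertices of each path $Q_i$ are numbered $1,\dots,q$. We join $c\in K$ to vertex $1$ of $Q_i$ if $c_i=0$, and to vertex $q$ of $Q_i$ if $c_i=1$.

\begin{lem}\label{lem:ample}
If $L$ is ample, then $G(L,q)$ satisfies Condition \ref{cond:elim}.
\end{lem}

\begin{proof}
Let $c,c'\in K$ with $c_i=0$ and $c_i'=1$, and put $Y=\{i\}\cup\{j:c_j=c_j'=*\}$. Define a subcube $W$ as follows. If exactly one of the values $0,1$ occurs among $c_j,c_j'$, let $W_j$ be this value; otherwise let $W_j=*$. The subcubes $c\cap W$ and $c'\cap W$ show that the ample set $L\cap W$ shatters $Y$. So $L\cap W$ contains a subcube $c''$ whose set of free coordinates is $Y$. For $j\notin Y$, the value $c_j''$ equals $c_j$ or $c_j'$, as required.
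\end{proof}

Corner peelings are related to shellings of subcomplexes of the cross-polytope in \cite{CCMW}. The next two lemmas similarly extract a corner from a shelling of $G(L,q)$. In both proofs we use a shelling in which larger facets come first.

\begin{lem}\label{lem:even}
Let $q=2h$ with $h\geq1$. If $L$ is nonempty and $G(L,q)$ is shellable, then $L$ has a corner.
\end{lem}

\begin{proof}
The maximum independent sets of a path with $2h$ vertices are
\[
M_j=\{1,3,\dots,2j-1\}\cup\{2j+2,2j+4,\dots,2h\},\qquad0\le j\le h.
\]
For $x\in\{0,\dots,h\}^m$, let $M(x)$ be the set that agrees with $M_{x_i}$ on each $Q_i$. Say that $c\in K$ \emph{carries} $x$ if $x_i=hc_i$ whenever $c_i\neq*$. The largest facets of $I(G(L,q))$ are the sets $\{c\}\cup M(x)$ with $c$ carrying $x$, and these form an initial segment of the shelling.

Among the points carried by some subcube, let $x$ be the one whose first appearance in this segment is latest. Let $\Phi=\{c\}\cup M(x)$ be that first appearance, and let $\epsilon_i$ denote the $i$th unit vector. We claim:
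\begin{quote}
If $y=x\pm\epsilon_i$ is carried by some subcube in $K$, then $c$ carries $y$, and $\{c\}\cup M(y)$ precedes $\Phi$.
\end{quote}
Indeed, some facet $\Psi=\{c'\}\cup M(y)$ precedes $\Phi$. We have $\Phi\setminus\Psi\subseteq\{c,v\}$, where $v$ is the unique vertex of $M(x)\setminus M(y)$. No facet preceding $\Phi$ contains $\Phi\setminus c=M(x)$, so some such facet contains $\Phi\setminus v$. The only possibility is $\{c\}\cup M(y)$.

Suppose that $0<x_i<h$ for some $i$. Then $c_i=*$, so by the claim both of the facets $\{c\}\cup M(x\pm\epsilon_i)$ precede $\Phi$. Each of the two has two vertices not in the other, and the only other largest facet containing their intersection is $\Phi$. The shelling condition therefore fails for this pair.

Hence $x=hz$ for a point $z\in c$. If the neighbor of $z$ in direction $i$ lies in $L$, then the edge joining them carries one of $x\pm\epsilon_i$, and the claim gives $c_i=*$. So every subcube of $L$ containing $z$ lies in $c$, and $z$ is a corner.
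\end{proof}

\begin{lem}\label{lem:odd}
Let $q=2h+1$ with $h\geq2$. If the complement $\overline L$ of $L$ is nonempty and $G(L,q)$ is shellable, then $\overline L$ has a corner.
\end{lem}

\begin{proof}
For any subcube $a$ of $\{0,1\}^m$, define an independent set $F(a)$ of $mh$ path vertices by
\[
F(a)\cap Q_i=\begin{cases}
\{2,4,\dots,2h\}&\text{if }a_i=*,\\
\{1\}\cup\{4,6,\dots,2h\}&\text{if }a_i=1,\\
\{2,4,\dots,2h-2\}\cup\{2h+1\}&\text{if }a_i=0.
\end{cases}
\]
Each of these three sets is a maximal independent set of $Q_i$. A vertex $c\in K$ has a neighbor in $F(a)$ exactly when $c\cap a=\emptyset$. Thus $F(a)$ is a facet if and only if $a\subseteq\overline L$. Call the facets of this form \emph{special}. We observe:
\begin{quote}
If $a\subseteq\overline L$, $a_i=*$, and $v\in F(a)\cap Q_i$, then every facet containing $F(a)\setminus v$ is special.
\end{quote}
For $v$ has no neighbor in $K$, and $h\geq2$. So the only vertex besides $v$ that can be added to $F(a)\setminus v$ is vertex $1$ of $Q_i$ when $v=2$, or vertex $2h+1$ of $Q_i$ when $v=2h$. Adding it gives $F(a')$ for a subcube $a'\subseteq a$.

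Let $\Phi=F(a)$ be the first special facet in the shelling. Let $R$ be the set of $v\in\Phi$ such that $\Phi\setminus v$ lies in an earlier facet. By the shelling condition, no earlier facet contains $R$. In particular,
\begin{equation}\label{eq:R}
\text{no independent set with more than $mh$ vertices contains $R$.}
\end{equation}
If $a_i=*$, then $R\cap Q_i=\emptyset$ by the observation. Replacing $\Phi\cap Q_i$ with $\{1,3,\dots,2h+1\}$ then contradicts \eqref{eq:R}. Hence $a$ is a point of $\overline L$.

Let $D$ be the set of $i$ such that the edge $b^i$ at $a$ in direction $i$ lies in $\overline L$. For $i\in D$, let $p_i$ be the end of $Q_i$ belonging to $\Phi$. Then $\Phi\setminus p_i=F(b^i)\setminus v$ for some $v\in F(b^i)\cap Q_i$, so $p_i\notin R$ by the observation. If $b$ is the subcube through $a$ whose set of free coordinates is $D$, it follows that
\[
R\subseteq\Phi\setminus\{p_i:i\in D\}\subseteq F(b).
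\]
By \eqref{eq:R}, the set $F(b)$ is a facet, so $b\subseteq\overline L$. Every subcube of $\overline L$ containing $a$ lies in $b$, and thus $a$ is a corner of $\overline L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $L_0$ be as in Theorem \ref{thm:hall}. Take $L=L_0$ if $\ell$ is even, and $L=\overline{L_0}$ if $\ell$ is odd. In both cases $L$ is ample. The chordless cycles of $G(L,\ell-2)$ have length $3$ or $\ell$. This graph is sequentially Cohen-Macaulay by Lemma \ref{lem:ample} and Proposition \ref{prop:scm}. It is not shellable, by Lemma \ref{lem:even} for even $\ell\geq4$ and by Lemma \ref{lem:odd} for odd $\ell\geq7$.
\end{proof}

\begin{rem}
Let $\Lambda$ be a set of integers, and consider the graphs whose chordless cycles all have length in $\Lambda$. By Theorems \ref{thm:W} and \ref{thm:converse}, the sequentially Cohen-Macaulay graphs in this class are all shellable, or all vertex decomposable, exactly when $\Lambda$ contains no bad length. In particular, sequentially Cohen-Macaulay graphs without even chordless cycles need not be shellable.
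\end{rem}

\section{A comment on lengths modulo three}\label{sec:comment}

Corollary \ref{cor:obs} shows that every bad cycle of length at most $3d+1$ must be excluded in Theorem \ref{thm:main}(1). Corollary \ref{cor:depth}, however, uses only skeleta of dimension at most $i(G)-1$, and for these fewer cycles may matter. For a cyclic graph $C_n$, the $(i(C_n)-1)$-skeleton is vertex decomposable exactly when $n\not\equiv1\pmod3$; see \cite{N}. This also follows from Theorem \ref{thm:main} and Proposition \ref{prop:cycle}, since $i(C_n)=\lceil n/3\rceil$. We have not been able to decide the following.

\begin{question}
If $G$ has no chordless cycle of length $1$ modulo $3$, is the $(i(G)-1)$-skeleton of $I(G)$ vertex decomposable?
\end{question}

\end{document}
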